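\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Aq}{A_{\fq}(\lambda)}
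\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[A short proof of the classification of discretely decomposable $\Aq$]
{A short proof of the classification of discretely decomposable $\Aq$ for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Kobayashi and Oshima which lists the triples $(\fg,\fg^\sigma,\fq)$ such that $\Aq$ is discretely decomposable over the symmetric subalgebra $\fg^\sigma$. Like theirs, the proof starts from Kobayashi's criterion. It replaces most of the examination of individual pairs by one inequality, which shows that all solutions outside an evident family come from fundamental coweights of a very restricted kind.
\end{abstract}

\maketitle

\section{Introduction}

When an irreducible unitary representation of a real reductive group is restricted to a non-compact reductive subgroup, continuous spectrum is the rule. The restriction can be studied by algebraic methods when the underlying $(\fg,K)$-module is discretely decomposable over the subgroup, a notion due to Kobayashi \cite{Ko94,Ko98a,Ko98b}. This article concerns the setting in which
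\begin{align*}
&\text{the subgroup is the fixed point group of an involution $\sigma$, and}\\
&\text{the module is a derived functor module $\Aq$ in the weakly fair range.}
\end{align*}
Let $\fg=\fk+\fp$ be a Cartan decomposition and let $a$ be a dominant vector defining $\fq$. Kobayashi's criterion for discrete decomposability then amounts to
\begin{equation}\tag{$*$}
\mu(a)\,\mu(\sigma a)\ge 0\qquad\text{for every weight $\mu$ of $\fp_\C$.}
\end{equation}

Kobayashi and Oshima \cite[Theorem 4.1]{KO12} found all solutions of $(*)$. Their proof disposes of part of Berger's list \cite{Be} by a test on the highest weight of $\fp_\C$, carried out on a long list of Satake diagrams. It then solves $(*)$ separately for each remaining pair, and two of these computations are printed. The classification is the starting point of Oshima's branching laws \cite{Os}. The criterion has since been extended by Kitagawa \cite{Ki}, but we know of no other proof of the classification.

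Our purpose is to give a shorter proof in which every computation is written out. The classification is Theorem \ref{main}, with Tables \ref{t1} and \ref{t2}. The new ingredient is Theorem \ref{uniform}, which solves $(*)$ at once for all pairs with $\fg$ simple and $\sigma$ trivial on the centre of $\fk$.

The mechanism is as follows. Write $a=x+y$, where $x$ lies in the largest ideal of $\fk$ fixed by $\sigma$ and $y$ in the complementary ideal. If $x$ is large compared with $y$, then $(*)$ holds for an obvious reason. Otherwise we descend from the highest non-compact weight $\beta$ along $\sigma$-fixed simple roots, and find that a single step $\alpha$ has to satisfy
\[
(\beta-\sigma\beta)(y)\le\alpha(y).
\]
But $\beta-\sigma\beta$ contains every simple root of the complementary ideal with a positive integer coefficient. So $y$ is a multiple of the fundamental coweight of $\alpha$, and the coefficient of $\alpha$ is $1$. This accounts for most of the triples called \emph{isolated} in \cite{KO12}, and it excludes all other candidates by the same stroke.

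The answer being a list, the tables of Cartan, Satake and Berger are still used, and four families of anti-holomorphic pairs are treated by hand. The refinement of Berger's classification to $K$-conjugacy classes in \cite[\S5]{KO12} is not needed, and no result proved in \cite{KO12} is used.

The idea of comparing $\beta$ with $\sigma\beta$ on the Satake diagram is due to Kobayashi and Oshima \cite[\S2]{KO12}, \cite{KO15}. They use it to recognize the case where $-\sigma\beta$ is dominant, and our Lemma \ref{key} describes what happens in general. Section \ref{sec:tensor} is essentially their argument. For discrete series, the importance of an ideal of $\fk$ contained in the subgroup is familiar from Gross--Wallach \cite{GW} and Duflo--Vargas \cite{DV}.

\section{Solving the criterion for symmetric pairs}\label{sec:crit}

Let $G$ be a connected real reductive Lie group and $\sigma\neq1$ an involution of $G$. Choose a Cartan involution $\theta$ commuting with $\sigma$, put $K=G^\theta$, and write $\fg=\fk+\fp$. We always assume that $(\fg,\fg^\sigma)$ is \emph{irreducible}: either $\fg$ is simple, or $\sigma$ interchanges the two simple summands of $\fg=\fg'\oplus\fg'$.

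A module is \emph{discretely decomposable} if it is the union of an increasing sequence of submodules of finite length. For a $\theta$-stable parabolic subalgebra $\fq\subset\fg_\C$ with nilradical $\fu$, and a unitary character $\lambda$ of $N_G(\fq)$, the module $\Aq$ is normalized as in \cite[(5.6)]{KV}. The \emph{weakly fair range} is given by $\operatorname{Re}\langle\lambda+\rho(\fu),\gamma\rangle\ge0$ for the roots $\gamma$ of $\fu$.

Conjugating $\fq$ by $K$ does not change the module, so we may work in the following position.

\begin{set}\label{setting}
The Cartan subalgebra $\ft$ of $\fk$ is $\sigma$-stable, and $\ft^{-\sigma}$ is maximal abelian in $\fk^{-\sigma}$. The positive system $\Delta^+$ of $\Delta(\fk_\C,\ft_\C)$ is compatible with a positive system of restricted roots on $\ft^{-\sigma}$. The subalgebra $\fq$ is the sum of the non-negative eigenspaces of $\ad a$, where $a\in\sqrt{-1}\ft$ is dominant for $\Delta^+$.
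\end{set}

The only result on infinite-dimensional representations that we use is the following.

\begin{fact}[Kobayashi {\cite{Ko94}, \cite[Theorem 4.2]{Ko98b}}]\label{kob}
In Setting \ref{setting}, let $\lambda$ be weakly fair and $\Aq\ne0$. Then $\Aq$ is discretely decomposable as a $(\fg^\sigma,K^\sigma)$-module if and only if the convex cone spanned by the $\ft$-weights of $\fu\cap\fp_\C$ contains no $\mu\neq0$ with $\sigma\mu=-\mu$.
\end{fact}

This condition is equivalent to $(*)$. Indeed, if $(*)$ fails, some weight of $\fp_\C$ satisfies $\mu(a)>0>\mu(\sigma a)$. Then $\mu$ and $-\sigma\mu$ are both weights of $\fu\cap\fp_\C$, and their sum is non-zero and anti-invariant. If $(*)$ holds, every non-zero element of the cone is positive on $a+\sigma a$, whereas an anti-invariant weight vanishes there.

Call a simple root of $\Delta^+$ \emph{black} if $\sigma$ fixes it. Let $w$ be the longest element of the group generated by the reflections in the black roots. We need three standard properties of Setting \ref{setting}.
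\begin{enumerate}
\item[(P1)] A positive root is fixed by $\sigma$ if it is a sum of black roots, and is sent to a negative root otherwise. Consequently $\sigma w\Delta^+=-\Delta^+$.
\item[(P2)] If a weight or vector $v$ is dominant, so is $v-\sigma v$. For by (P1), if $\gamma\in\Delta^+$, then $\langle v-\sigma v,\gamma\rangle$ is $0$ when $\sigma\gamma=\gamma$, and is at least $\langle v,\gamma\rangle$ otherwise.
\item[(P3)] A simple ideal of $\fk$ whose simple roots are all black lies in $\fk^\sigma$. For it centralizes $\ft^{-\sigma}$, and by maximality the centralizer of $\ft^{-\sigma}$ has its derived algebra in $\fk^\sigma$.
\end{enumerate}

For the rest of this section $\fg$ is simple and non-compact. It is \emph{of Hermitian type} if $\fk$ has a non-zero centre. In that case $\fp_\C=\fp_+\oplus\fp_-$ with $\fp_\pm$ irreducible and dual to each other; otherwise $\fp_\C$ is irreducible. For Hermitian $\fg$, we call $\fq$ \emph{holomorphic} if $a\ge0$ on $\fp_+$ and \emph{anti-holomorphic} if $a\le 0$ on $\fp_+$. The pair is \emph{of holomorphic type} if $\sigma$ is $1$ on the centre of $\fk$, and \emph{of anti-holomorphic type} if it is $-1$ there.

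Assume now that $\sigma\ne\theta$ and that the pair is not of anti-holomorphic type. Put $W=\fp_+$ if $\fg$ is Hermitian and $W=\fp_\C$ if not. Then $W$ is irreducible and $\sigma$-stable, and it suffices to test $(*)$ on the weights of $W$.

Let $\fk_1$ be the largest ideal of $\fk$ contained in $\fk^\sigma$, and decompose
\[
\fk=\fk_1\oplus\fk_2,\qquad W=V_1\otimes V_2,\qquad a=x+y
\]
accordingly. The ideal $\fk_2$ is semisimple. It is non-zero, since otherwise $\fp^\sigma$ would be a submodule of the irreducible real $\fk$-module $\fp$, forcing $\sigma=1$ or $\theta$. The weights of $V_2$ are permuted by $\sigma$. We write $\beta$ for the highest weight of $W$, and also for its restriction to $\fk_2$, which is the highest weight of $V_2$.

\begin{lem}\label{support}
We have $\beta-\sigma\beta=\sum_\gamma n_\gamma\gamma$, where $\gamma$ runs over the simple roots of $\fk_2$ and every $n_\gamma$ is an integer $\ge1$.
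\end{lem}

\begin{proof}
The $n_\gamma$ are integers because $\sigma\beta$ is a weight of $W$, and $\beta-\sigma\beta$ is dominant by (P2). Let $\tilde\gamma$ be the highest root of a simple ideal of $\fk_2$. By (P3) and (P1) it is not fixed by $\sigma$. Hence $\langle\beta-\sigma\beta,\tilde\gamma\rangle\ge\langle\beta,\tilde\gamma\rangle$, which is positive because the ideal acts non-trivially on $W$. Finally, a non-zero dominant weight of a simple Lie algebra has positive coefficients on all simple roots.
\end{proof}

Let $\varpi_\alpha$ be the fundamental coweight of $\fk_2$ dual to the simple root $\alpha$, so that $n_\alpha=\beta(\varpi_\alpha-\sigma\varpi_\alpha)$.

\begin{de}
The coweight $\varpi_\alpha$ is \emph{special} if $\alpha$ is black, $n_\alpha=1$, and $\varpi_\alpha$ has at least three distinct eigenvalues on $V_2$.
\end{de}

Let $I(y)$ be the open interval between the least and the greatest eigenvalue of $y$ on $V_2$. It is empty if $y=0$, and contains $0$ otherwise.

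\begin{lem}\label{key}
Let $c\in I(y)$. The inequality
\begin{equation}\label{gap}
(\mu(y)-c)\,(\mu(\sigma y)-c)\ge0
\end{equation}
holds for all weights $\mu$ of $V_2$ if and only if $y$ is a positive multiple of a special coweight and $c$ is an eigenvalue of $y$ on $V_2$.
\end{lem}

\begin{proof}
Assume \eqref{gap}. We have $\beta(y)>c$. By (P1), $\sigma w\beta$ is the lowest weight of $V_2$. Thus $(w\beta)(\sigma y)<c$, and \eqref{gap} gives $(w\beta)(y)\le c$.

Consider the Levi subalgebra generated by the black roots, and the module it generates from the highest weight vector. Its lowest weight is $w\beta$. So one can pass from $\beta$ to $w\beta$ through weights of $V_2$, subtracting one black root at a time. At some step $\mu\to\mu-\alpha$ we have
\[
\mu(y)>c\ge(\mu-\alpha)(y).
\]
Now $\mu(\sigma y)\ge c$ by \eqref{gap}, and $\mu-\sigma\mu=\beta-\sigma\beta$ because $\beta-\mu$ is a sum of black roots. Therefore
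\begin{equation}\label{squeeze}
\sum_\gamma n_\gamma\,\gamma(y)=\mu(y)-\mu(\sigma y)\le\mu(y)-c\le\alpha(y).
\end{equation}
Here $\alpha(y)>0$, all $\gamma(y)\ge0$, and all $n_\gamma\ge1$. It follows that $n_\alpha=1$, that $\gamma(y)=0$ for $\gamma\ne\alpha$, and that equality holds throughout \eqref{squeeze}. So $y=\alpha(y)\varpi_\alpha$, and $c=(\mu-\alpha)(y)$ is an eigenvalue. As it lies in $I(y)$, there are at least three eigenvalues.

Conversely, after scaling let $y=\varpi_\alpha$ be special, and let $c$ be an eigenvalue. The vector $d=y-\sigma y$ is dominant by (P2), so every weight satisfies $\mu(d)\le\beta(d)=1$. Applying this to $\sigma\mu$ as well gives $|\mu(d)|\le1$. The eigenvalues of $\varpi_\alpha$ on $V_2$ differ by integers. Hence the two factors in \eqref{gap} are integers differing by at most $1$, and their product is non-negative.
\end{proof}

\begin{thm}\label{uniform}
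Let $\fg$ be simple and non-compact, let $\sigma\ne\theta$, and suppose that the pair is not of anti-holomorphic type. Then $(*)$ holds if and only if one of the following holds.
\begin{enumerate}
\item[(A)] No eigenvalue of $-x$ on $V_1$ lies in $I(y)$.
\item[(B)] Some eigenvalue of $-x$ on $V_1$ lies in $I(y)$, every such eigenvalue is an eigenvalue of $y$ on $V_2$, and $y$ is a positive multiple of a special coweight.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\sigma x=x$, condition $(*)$ says that \eqref{gap} holds for every weight $\mu$ of $V_2$ and every eigenvalue $c$ of $-x$ on $V_1$. This is automatic for $c\notin I(y)$, because $y$ and $\sigma y$ have the same eigenvalues. For $c\in I(y)$ apply Lemma \ref{key}.
\end{proof}

\begin{rem}\label{onedim}
Suppose $\dim V_1=1$. Then (A) says that $a$ does not take both signs on $W$. Condition (B) says that $y$ is a positive multiple of a special coweight and that $a$ has a positive, a zero and a negative eigenvalue on $W$.
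\end{rem}

\section{Tensor products}\label{sec:tensor}

Let $\fg=\fg'\oplus\fg'$ with $\fg'=\fk'+\fp'$ simple and non-compact, and let $\fq=\fq'_1\oplus\fq'_2$.

\begin{prop}\label{tensor}
Condition $(*)$ holds if and only if some $\fq_i'$ equals $\fg'_\C$, or $\fg'$ is of Hermitian type and $\fq'_1,\fq'_2$ are both holomorphic or both anti-holomorphic.
\end{prop}

\begin{proof}
In Setting \ref{setting} the two copies of $\fk'$ carry opposite positive systems, so $a=(a',a'')$ with $a'$ and $-a''$ dominant. Condition $(*)$ reads $\mu(a')\mu(a'')\ge0$ for the weights $\mu$ of $\fp'_\C$. This is clear in the cases listed.

Conversely, assume $(*)$ and $a',a''\neq0$. On an irreducible summand of $\fp'_\C$, the highest weight maximizes $a'$ and minimizes $a''$. Hence on each summand either $a'\le0$ or $a''\ge0$. Both vectors take both signs on $\fp'_\C$, so $\fp'_\C$ is reducible and $\fg'$ is Hermitian. Moreover $a'\le0$ holds on at most one of $\fp'_\pm$, and so does $a''\ge0$. Thus $a'\le 0$ on one of them and $a''\ge0$ on the other, which is the assertion.
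\end{proof}

\section{The classification}\label{sec:class}

Two triples $(\fg,\fg^\sigma,\fq)$ are called \emph{isomorphic} if one is obtained from the other by an automorphism of $\fg$ commuting with $\theta$, followed by a $K$-conjugation of $\fq$. By Fact \ref{kob}, this preserves discrete decomposability. All pairs $(\ft,\Delta^+)$ are $K$-conjugate, so we may use the coordinates of Appendix \ref{sec:coord} and assume that $\sigma$ and $a$ are as in Setting \ref{setting}.

\begin{thm}[Kobayashi--Oshima]\label{main}
Let $(\fg,\fg^\sigma)$ be irreducible and $\fq\ne\fg_\C$. Let $\lambda$ be weakly fair, with $\Aq\ne0$. The $(\fg^\sigma,K^\sigma)$-module $\Aq$ is discretely decomposable exactly in the following cases.
\begin{enumerate}
\item $\fg$ is compact.
\item $\sigma=\theta$.
\item $\fg=\fg'\oplus\fg'$ and $\fq=\fq'_1\oplus\fq'_2$, where either some $\fq'_i$ equals $\fg'_\C$, or $\fg'$ is of Hermitian type and $\fq'_1,\fq'_2$ are both holomorphic or both anti-holomorphic.
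\item The pair is of holomorphic type and $\fq$ is holomorphic or anti-holomorphic.
\item The triple is isomorphic to one in Table \ref{t1} or Table \ref{t2}.
\end{enumerate}
\end{thm}

We first record what we take from Berger's list. For $\su(p,q)$, $\so(p,q)$ and $\syp(p,q)$, the two \emph{blocks} of $\fk$ are the summands acting on the positive and on the negative subspace.

\begin{fact}[\cite{Be}]\label{berger}
Let $\fg$ be simple and non-compact and $\sigma\neq1,\theta$. Read $\so^*(8)$ as $\so(2,6)$ and $\fsl(4,\R)$ as $\so(3,3)$. Up to automorphisms of $\fg$, the following hold.

\smallskip\noindent
{\rm(i)} For $\fg=\su(p,q)$, $\so(p,q)$, $\syp(p,q)$, either $\sigma$ interchanges the blocks, or $\fg^\sigma$ is respectively
\[
\fs(\fu(k,l)\oplus\fu(p-k,q-l)),\quad \so(k,l)\oplus\so(p-k,q-l),\quad \syp(k,l)\oplus\syp(p-k,q-l),
\]
or the pair is one of $(\su(p,q),\so(p,q))$, $(\su(2m,2n),\syp(m,n))$, $(\so(2m,2n),\fu(m,n))$, $(\syp(p,q),\fu(p,q))$.

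\smallskip\noindent
{\rm(ii)} For $\fg=\fg_{2(2)},\ff_{4(4)},\fe_{6(2)},\fe_{7(-5)},\fe_{8(-24)}$, the involution is trivial on a simple ideal of $\fk$ exactly for the pairs in row $6$ of Table \ref{t1}. That ideal is then $\su(2)$.

\smallskip\noindent
{\rm(iii)} In each of the rows $10$, $13$--$17$ and $19$ of Table \ref{t2}, the listed $\fg^\sigma$ are all the symmetric subalgebras of $\fg$ with that maximal compact subalgebra.

\smallskip\noindent
{\rm(iv)} The pairs of anti-holomorphic type are the following, arranged in three groups.
\begin{enumerate}
\item[(a)] $(\su(p,q),\so(p,q))$, $(\su(n,n),\fsl(n,\C)\oplus\R)$, $(\so^*(2n),\so(n,\C))$,\\
$(\syp(n,\R),\fgl(n,\R))$, $(\fe_{6(-14)},\syp(2,2))$, $(\fe_{7(-25)},\su^*(8))$.
\item[(b)] $(\so(2,q),\so(1,k)\oplus\so(1,q-k))$ with $0<k<q$,\\
$(\so^*(4n),\su^*(2n)\oplus\R)$, $(\fe_{7(-25)},\fe_{6(-26)}\oplus\R)$.
\item[(c)] $(\syp(2n,\R),\syp(n,\C))$ with $n\ge2$, $(\so(p,2),\so(p,1))$,\\
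$(\su(2m,2n),\syp(m,n))$, $(\fe_{6(-14)},\ff_{4(-20)})$.
\end{enumerate}
\end{fact}

We also need the special coweights. If $\alpha$ is black, the simple ideal $\fs\subset\fk_2$ containing $\varpi_\alpha$ is $\sigma$-stable. Let $V_\fs$ be the tensor factor of $V_2$ on which it acts. Simple roots are numbered as in \cite{Bo}. The next proposition is proved in Section \ref{sec:special}.

\begin{prop}\label{special}
The special coweights are those of the following table. The last column lists the algebras $\fg$ in which the module $V_\fs$ occurs.
\begin{center}\small
\begin{tabular}{llllll}
\hline
&$\fs$&$\fs^\sigma$&$V_\fs$&coweights&$\fg$\\ \hline
S1&$\su(N)$&$\fu(N-1)$&$\Lambda^j\C^N$, $1<j<N-1$&$\varpi_2,\dots,\varpi_{N-2}$&$\so^*(2N)$, $\fe_{6(2)}$, $\fe_{7(7)}$\\
S2&$\su(2n)$&$\syp(n)$&adjoint&$\varpi_1,\varpi_{2n-1}$&$\fsl(2n,\C)$\\
S3&$\so(9)$&$\so(8)$&spin&$\varpi_2,\varpi_3,\varpi_4$&$\ff_{4(-20)}$\\
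S4&$\so(2n)$&$\so(2n-1)$&adjoint&$\varpi_{n-1},\varpi_n$&$\so(2n,\C)$\\
S5&$\so(2n)$&$\so(2)\oplus\so(2n-2)$&half-spin, $n=5,6,8$&$\varpi_{n-1},\varpi_n$&$\fe_{6(-14)}$, $\fe_{7(-5)}$, $\fe_{8(8)}$\\
S6&$\so(2n)$&$\fu(n)$&standard, $n\ge3$&$\varpi_1$&$\so(p,2n)$\\
S7&$\syp(n)$&$\syp(l)\oplus\syp(n-l)$&standard&$\varpi_1$&$\syp(m,n)$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We have to solve $(*)$ with $a\ne0$. The condition is empty if $\fg$ is compact, and it holds trivially if $\sigma=\theta$. Proposition \ref{tensor} settles the case $\fg=\fg'\oplus\fg'$. So let $\fg$ be simple and non-compact, and let $\sigma\neq\theta$. Steps 1 and 2 apply Theorem \ref{uniform}, and Step 3 treats the pairs of anti-holomorphic type. Each step finds all solutions, and so proves both implications.

\medskip\noindent
\emph{Step 1: the solutions of \textup{(A)}.}
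If $\fk_1=0$ there are none, since then $a=y\ne0$ and $0\in I(y)$. For a pair of holomorphic type, every holomorphic or anti-holomorphic $\fq$ satisfies (A). If $\fk_1$ is just the centre, there are no others by Remark \ref{onedim}. This is case (4).

There remains the case where $\fk_1$ and $\fk_2$ both contain a simple ideal. By Cartan's classification, $\fg$ is then one of the algebras in Fact \ref{berger} (i), (ii). The pair is therefore one of the following.

\smallskip
\emph{The involution is trivial on the first block, and $\fg^\sigma$ is as in row $1$, $3$, $5$ or $8$.} For $\su(m,n)$, (A) says that for each $i$ the numbers $a_i-b_j$ do not take both signs. This is row 1. For $\so(p,q)$ with $q\ge3$ and for $\syp(m,n)$, we have $I(y)=(-|b_1|,|b_1|)$. The eigenvalues of $x$ have absolute values $|a_i|$, together with $0$ in the case of $\so(p,q)$ with $p$ odd. This gives rows 3, 5 and 8. These computations hold for any size of the first block.

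\smallskip
\emph{The pair is $(\so(4,2n),\fu(2,n))$.} After changing the sign of $a_2$ if necessary, the root $\epsilon_1-\epsilon_2$ is black. If $n=2$, normalize the second block in the same way. Put $u=\frac12(a_1-a_2)$ and $u'=\frac12(a_1+a_2)$, and
\[
(v,v')=(|b_1|,0),\qquad \bigl(\tfrac12(b_1-b_2),\tfrac12(b_1+b_2)\bigr),\qquad (0,b_1)
\]
for $n=1$, $n=2$ and $n\ge3$ respectively. The eigenvalues of $x$ have absolute values $|u\pm v|$, and $I(y)=(-u'-v',u'+v')$. So (A) reads $|u-v|\ge u'+v'$, that is,
\[
-a_2\ge|b_1|\qquad\text{or}\qquad v-v'\ge a_1 .
\]
The first alternative is row 4. The second is case (4) for $n=1$, is row 4 with the blocks interchanged for $n=2$, and forces $a=0$ for $n\ge3$.

\smallskip
\emph{The algebra $\fg$ is exceptional and $\fk_1=\su(2)$.} Let $\delta$ be the positive root of $\fk_1$. Then $V_1=\C^2$, and $x$ has eigenvalues $\pm\frac12\delta(a)$. The module $V_2$ is self-dual, and the greatest eigenvalue of $y$ is $\beta(a)-\frac12\delta(a)$. So (A) reads $\delta(a)\ge\beta(a)$, which is row 6.

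\medskip\noindent
\emph{Step 2: the solutions of \textup{(B)}.}
We go through Proposition \ref{special}. Throughout, $s>0$.

Suppose that $\fp_\C$ is irreducible and $\sigma|_\fk=\Ad(g)$ with $g\in K$. Then $\sigma=\pm\Ad(g)$ on $\fp$ by Schur's lemma, so $g^2$ acts trivially on $\fp$. In S1 with $N=2j$, the involution of $\fs$ is induced by $e^{\pi\sqrt{-1}/N}\operatorname{diag}(-1,1,\dots,1)$. In S5 it is induced by a lift of the rotation through $\pi$ in a plane. In both cases the square of this element acts on $V_\fs$ as $-1$. This excludes $\fe_{7(7)}$ and $\fe_{8(8)}$. It also shows that for $\fe_{6(2)}$ and $\fe_{7(-5)}$ the involution is non-trivial on the ideal $\su(2)$.

Thus $\dim V_1=1$ in S1--S5. By Remark \ref{onedim} we only have to ask when $0$ is an eigenvalue of $a$ on $W$ other than the least or the greatest. The names of the pairs come from Fact \ref{berger} (iii).
\begin{itemize}
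\item S1, $\fg=\so^*(2n)$. Here $a$ has $k$ entries $u$ followed by $n-k$ entries $v<u$, with $2\le k\le n-2$. Its eigenvalues are $2u,u+v,2v$, so the condition is $v=-u$. This is row 10. The entries of that row with $k=1$ or $n-1$ fall under case (4).
\item S1, $\fg=\fe_{6(2)}$. On $\Lambda^3\C^6$, the coweights $\varpi_2$ and $\varpi_4$ have eigenvalues $0,\pm1$, while those of $\varpi_3$ are not integers. This is row 16.
\item S2 and S4. The adjoint module has the weight $0$. This gives rows 13 and 14.
\item S3. The coweights $(1,1,0,0)$ and $(1,1,1,1)$ have the eigenvalue $0$ on the spin module, and $(1,1,1,0)$ does not. This is row 15.
\item S5, $\fg=\fe_{6(-14)}$. For $a=(s,s,s,s,\pm s,a_6)$, the eigenvalues of $2a$ on $\fp_+$ are $a_6\pm3s$, $a_6\mp s$, $a_6\mp5s$. The middle one vanishes when $a_6=\pm s$. This is row 17.
\item S5, $\fg=\fe_{7(-5)}$. For $a=(s,s,s,s,s,\pm s,0)$, the eigenvalues of $2a$ are $0,\pm4s$ for the upper sign and $\pm2s,\pm6s$ for the lower. This is row 19.
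\end{itemize}
In S6 and S7 we have $y=(0,\dots,0;s,0,\dots,0)$, and its only eigenvalue in $I(y)$ is $0$.
\begin{itemize}
\item S6. By Fact \ref{berger} (i) the pair is $(\so(2m,2n),\fu(m,n))$. The ideal $\fk_1$ is $\so(2)$, $\su(2)$ or $0$ according as $m=1$, $m=2$ or $m\ge3$. All eigenvalues of $x$ on $V_1$ thus have the same absolute value, and (B) means $x=0$. This is row 9. The entries of that row with $n=1$ or $n=2$ fall under case (4) or row 4.
\item S7. The pair is $(\syp(m,n),\syp(k,l)\oplus\syp(m-k,n-l))$ with $0<l<n$. If $0<k<m$, then $\fk_1=0$ and we get row 11. Otherwise $x$ has eigenvalues $\pm a_i$, and (B) says that $a_m=0$ and each $a_i$ is $0$ or at least $s$. This is row 12.
\end{itemize}

\medskip\noindent
\emph{Step 3: pairs of anti-holomorphic type.}
By $(*)$, a weight of $\fp_\C$ with $\sigma\mu=-\mu$ vanishes on $a$. Let $\beta_\pm$ be the highest weights of $\fp_\pm$. Now $\sigma$ interchanges $\fp_+$ and $\fp_-$, so by (P1) $\sigma w\beta_\pm$ is the lowest weight of $\fp_\mp$, namely $-\beta_\pm$.

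Suppose that $\beta_+$ and $\beta_-$ are orthogonal to all black roots. Then $\sigma\beta_\pm=-\beta_\pm$. Hence $\beta_\pm(a)=0$, so $a\le0$ on $\fp_\C$, and $a=0$. This disposes of the groups (a) and (b) of Fact \ref{berger} (iv). In group (a) there are no black roots. In group (b), the fundamental weights occurring in $\beta_\pm$ are orthogonal to $\alpha_k$ for $k>1$, for $k$ odd, and for $2\le k\le5$ respectively, and these ranges contain the black roots. Four families remain.

\smallskip
\emph{The pair $(\syp(2n,\R),\syp(n,\C))$, $n\ge2$.} Here $\sigma e_{2i-1}=-e_{2i}$. The weights $\epsilon_1+\epsilon_2$ and $\epsilon_{2n-1}+\epsilon_{2n}$ are anti-invariant, so $a_1+a_2=a_{2n-1}+a_{2n}=0$. By dominance, $a=0$.

\smallskip
\emph{The pair $(\so(p,2),\so(p,1))$.} Here $\sigma$ only changes the sign of $b_1$. So $(*)$ says that $c^2\ge b_1^2$ for every eigenvalue $c$ of $a$ on $\C^p$. This gives rows 3 and 8 with $q=2$.

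\smallskip
\emph{The pair $(\su(2m,2n),\syp(m,n))$.} Let $i\mapsto i'$ interchange $2r-1$ and $2r$ for every $r$. Then $\sigma e_i=-e_{i'}$, and $(*)$ says that $a_i-b_j$ and $a_{i'}-b_{j'}$ are never both positive or both negative. If both are positive, dominance gives $a_1>b_{2n-1}$ and $a_2>b_{2n}$; and this is itself the instance $(i,j)=(1,2n-1)$. By symmetry, $(*)$ is equivalent to
\[
(a_1\le b_{2n-1}\ \text{ or }\ a_2\le b_{2n})\quad\text{and}\quad(b_1\le a_{2m-1}\ \text{ or }\ b_2\le a_{2m}).
\]
Three of the four combinations give the chains
\begin{gather*}
a_2\le b_{2n}\le b_2\le a_{2m}\le a_2,\qquad a_1\le b_{2n-1}\le b_1\le a_{2m-1}\le a_1,\\
a_2\le b_{2n}\le b_1\le a_{2m-1}\le a_2,
\end{gather*}
where the very last inequality needs $m\ge2$. The chains consist of equalities, and they yield the three vectors of row 7. For $m=1$ the third combination is row 2, which contains the third vector. The fourth combination is the third with the blocks interchanged.

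\smallskip
\emph{The pair $(\fe_{6(-14)},\ff_{4(-20)})$.} Here $\sigma$ changes the signs of $a_1$ and $a_6$. So $(*)$ says that $|{\pm a_2\pm a_3\pm a_4\pm a_5}|$ is at least $|a_1+a_6|$ when the number of minus signs is odd, and at least $|a_1-a_6|$ when it is even. With $c=a_2-a_3-a_4$ we get in particular
\begin{equation}\label{e6}
|a_1+a_6|\le|c-a_5|,\qquad|a_1-a_6|\le|c+a_5|.
\end{equation}
Adding these gives $a_1\le\max(|c|,|a_5|)$. Since $-c\le a_4$ and $|a_5|\le a_4$, either $a_1\le c$ or $a_1\le a_4$. In the first case $a_1=a_2$ and $a_3=a_4=a_5=0$, and \eqref{e6} gives $a_6=0$. In the second case $a_1=\dots=a_4$, and \eqref{e6} gives $a_6=a_5$. These are the vectors of row 18.

Both are solutions. For $(s,s,0,0,0,0)$ all the absolute values equal $s$. For $(s,s,s,s,t,t)$ with $|t|\le s$, they are $s+t$ and $3s-t$ in the odd case, and $s-t$ and $3s+t$ in the even case.
\end{proof}

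\begin{rem}
Tables \ref{t1} and \ref{t2} are the tables of discrete series type and of isolated type in \cite{KO12}, with some rows merged; there the $b_j$ are numbered consecutively after the $a_i$. There are two small differences in the statement. The first alternative in case (3), where one tensor factor is a character, is set aside in \cite[Theorem 3.1]{KO12} and is not mentioned in \cite[Theorem 4.1]{KO12}. In row 14 we list both signs, which give isomorphic triples.
\end{rem}

\section{The special coweights}\label{sec:special}

This section proves Proposition \ref{special}. Let $\alpha=\alpha_k$ be a black root of a simple ideal $\fs\subset\fk_2$, and put $d=\varpi_k-\sigma\varpi_k$. We must decide when $\beta(d)=1$ and $\varpi_k$ has at least three eigenvalues on $V_\fs$. We use the Satake diagrams and Cartan's list of the modules $\fp_\C$; see \cite[Chapter X]{He}. Since $\sigma$ is non-trivial on $\fs$, the rank of $\fs$ is at least $2$ by (P3).

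\subsection*{Exceptional $\fs$}
Every non-zero dominant element of the root lattice is the highest short root plus a sum of positive roots. So $n_\alpha=1$ requires $\alpha$ to have coefficient $1$ in the highest short root. Such a root is black in only two Satake diagrams.

The first is FII, with $\alpha=\alpha_1$ and black roots $\alpha_1,\alpha_2,\alpha_3$. There $d$ is a positive integer multiple of $\varpi_4$, on which the fundamental weights take the values $2,4,3,2$.

The second is EVI, with $\alpha=\alpha_7$ and $-\sigma\alpha_6=\alpha_5+\alpha_6+\alpha_7$. There $\alpha_6(d)=1$, so $d-\varpi_6$ is dominant. The fundamental weights take the values $2,3,4,6,5,4,2$ on $\varpi_6$.

In both cases $\beta(d)\ge2$, so there is no special coweight.

\subsection*{Classical $\fs$}
We write $\fs$ as $\su(N)$ with $N\ge3$, $\so(N)$ with $N\ge5$, or $\syp(n)$ with $n\ge2$, in the form in which it appears in $\fk$. For $\so(8)$ we may assume that $\sigma$ is induced by $O(8)$. This follows from the $\sigma$-invariance of the weights of $V_\fs$, except for the adjoint module, where we apply triality.

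Write $c^{[r]}$ for $r$ consecutive entries $c$; omitted final entries are $0$. Then $\varpi_k=(1^{[k]})$, except that $\varpi_k=\frac12(1,\dots,1,\pm1)$ for the last two nodes of $\so(2n)$ and the last node of $\syp(n)$. We call these exceptional coweights \emph{half-integral}; they have only two eigenvalues on the standard module. Up to the sign of $e_n$, the involutions with black roots are the following, where $r\ge1$.

\begin{center}\small
\begin{tabular}{lllll}
\hline
&$(\fs,\fs^\sigma)$&action of $\sigma$&black $\alpha_k$&$d$\\ \hline
(a)&$\su(N)$, $\fs(\fu(r)\oplus\fu(N-r))$&$e_i\leftrightarrow e_{N+1-i}$ $(i\le r)$&$r<k<N-r$&$(1^{[r]},0,\dots,0,(-1)^{[r]})$\\
(b)&$\su(2n)$, $\syp(n)$&$e_{2i-1}\leftrightarrow-e_{2i}$&$k$ odd&$(2^{[k-1]},1,1)$\\
(c)&$\so(N)$, $\so(r)\oplus\so(N-r)$&$e_i\mapsto-e_i$ $(i\le r)$&$k>r$&$(2^{[r]})$\\
&\quad$(2r\le N-3)$&&\quad half-integral&$(1^{[r]})$\\
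(d)&$\so(2n)$, $\fu(n)$&$e_{2i-1}\leftrightarrow-e_{2i}$&$k<n$ odd&$(2^{[k-1]},1,1)$\\
&&&\quad half-integral&$(1^{[n-2]})$\\
(e)&$\syp(n)$, $\syp(r)\oplus\syp(n-r)$&$e_{2i-1}\leftrightarrow-e_{2i}$ $(i\le r)$&$k<2r$ odd&$(2^{[k-1]},1,1)$\\
&\quad$(2r\le n)$&&$k>2r$&$(2^{[2r]})$\\
&&&\quad half-integral&$(1^{[2r]})$\\ \hline
\end{tabular}
\end{center}

\emph{The case $\fs=\su(N)$.} Up to duality, $V_\fs$ is $\Lambda^j\C^N$, $S^2\C^N$ or the adjoint module. The exterior powers with $1<j<N-1$ occur for $\so^*(2N)$, $\fe_{6(2)}$ and $\fe_{7(7)}$, with $j=2,3,4$ respectively. On $\Lambda^j\C^N$, the coweight $\varpi_k$ has at least three eigenvalues exactly when $2\le j,k\le N-2$.

In (a), $\beta(d)=2$ for the symmetric square and the adjoint module, while $\beta(d)=\min(r,j,N-j)$ for $\Lambda^j\C^N$. This gives S1.

In (b), $V_\fs$ must be self-dual, since $-\sigma$ lies in the Weyl group. For the adjoint module, $\beta(d)=d_1-d_{2n}$ equals $1$ exactly when $k=1$ or $2n-1$. This gives S2. For $\Lambda^n\C^{2n}$ we need $3\le k\le2n-3$, and then $\beta(d)=\frac12\sum_{i\le n}(d_i-d_{2n+1-i})\ge2$.

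\smallskip
\emph{The case $\fs=\so(N)$.} Here $\beta$ is $\epsilon_1$, $2\epsilon_1$ or $\epsilon_1+\epsilon_2$, or else $V_\fs$ is a spin or half-spin module with $N=9,10,12,16$. In (c) and (d) we have $d_1\ge1$, and the last entry of $d$ is $0$.
\begin{itemize}
\item For $\beta=\epsilon_1$ we need $d_1=1$ with $\varpi_k$ not half-integral. This is (d) with $k=1$, giving S6.
\item For $\beta=2\epsilon_1$ we have $\beta(d)\ge2$.
\item For $\beta=\epsilon_1+\epsilon_2$ we need $d=(1,0,\dots,0)$. This is (c) with $r=1$ and $\varpi_k$ half-integral, giving S4.
\item For the spin modules we need $\sum d_i=2$. If $d=(2,0,\dots,0)$, we are in (c) with $r=1$. The weights of $V_\fs$ are then $\sigma$-invariant only for odd $N$, which gives S3. If $d=(1,1,0,\dots,0)$, we are either in (c) with $r=2$ and $\varpi_k$ half-integral, which gives S5, or in (d) with $k=1$, where there are only two eigenvalues.
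\end{itemize}

\emph{The case $\fs=\syp(n)$.} The entries of $\beta$ are non-negative integers, and $d_1,d_2\ge1$. So $\beta(d)=1$ forces $\beta=\epsilon_1$ and $d_1=1$. As $\varpi_k$ cannot be half-integral, $k=1$. This gives S7.

\smallskip
Each coweight in S1--S7 does have at least three eigenvalues, so Proposition \ref{special} is proved. \qed

\appendix

\section{Coordinates}\label{sec:coord}

For the classical compact algebras we use the usual vectors $e_i\in\sqrt{-1}\ft$, linear forms $\epsilon_i$ and positive systems \cite{Bo}. Dominance of $\sum a_ie_i$ means
\begin{itemize}
\item $a_1\ge\dots\ge a_n$ for $\su(n)$ and $\fu(n)$;
\item $a_1\ge\dots\ge a_n\ge0$ for $\so(2n+1)$ and $\syp(n)$;
\item $a_1\ge\dots\ge a_{n-1}\ge|a_n|$ for $\so(2n)$.
\end{itemize}
For $\su(n)$ and $\su(p,q)$, coordinates are taken modulo $(1,\dots,1)$.

For $\su(p,q)$, $\so(p,q)$ and $\syp(p,q)$ we write $a=(a_1,a_2,\dots;b_1,b_2,\dots)$, according to the two blocks. For $\su(p,q)$ the eigenvalues of $a$ on $\fp_+$ are the $a_i-b_j$. For the other two, $\fp_\C$ is the tensor product of the standard modules. For $\so^*(2n)$ and $\syp(n,\R)$ we have $\fk=\fu(n)$, and $\fp_+$ is $\Lambda^2\C^n$ and $S^2\C^n$ respectively. For complex $\fg$, $\fp_\C$ is the adjoint module.

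The exceptional algebras in the tables have the following data, where $\delta$ is the positive root of the ideal $\su(2)$. For $\fe_{6(-14)}$ the coordinate $a_6$ belongs to the centre. For $\fe_{8(-24)}$ we use the coordinates of \cite{Bo} on $\fe_7\subset\fe_8$.

\begin{center}\small
\begin{tabular}{llll}
\hline
$\fg$&$\fk$&$\beta$&$\delta$\\ \hline
$\ff_{4(4)}$&$\syp(3)\oplus\su(2)$&$\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4$&$2\epsilon_4$\\
$\ff_{4(-20)}$&$\so(9)$&$\frac12(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)$&\\
$\fe_{6(2)}$&$\su(6)\oplus\su(2)$&$\frac12(\epsilon_1+\epsilon_2+\epsilon_3-\epsilon_4-\epsilon_5-\epsilon_6)+\epsilon_7$&$2\epsilon_7$\\
$\fe_{6(-14)}$&$\so(10)\oplus\so(2)$&$\frac12(\epsilon_1+\dots+\epsilon_4-\epsilon_5+\epsilon_6)$&\\
$\fe_{7(-5)}$&$\so(12)\oplus\su(2)$&$\frac12(\epsilon_1+\dots+\epsilon_5-\epsilon_6)+\epsilon_7$&$2\epsilon_7$\\
$\fe_{8(-24)}$&$\fe_7\oplus\su(2)$&$\epsilon_6+\epsilon_8$&$\epsilon_7+\epsilon_8$\\ \hline
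\end{tabular}
\end{center}

\section{Tables}

The vector $a$ is always dominant, and $s,t$ are real numbers subject to this. The parameters are such that $\fg$ is simple and non-compact and $\sigma\ne1,\theta$. A row for $\su(p,q)$, $\so(p,q)$ or $\syp(p,q)$ also stands for the row obtained by interchanging the two blocks. The rows overlap for small parameters.

\begin{table}[ht]\small
\begin{tabular}{rlll}
\hline
&$\fg$&$\fg^\sigma$&condition on $a$\\ \hline
1&$\su(m,n)$&$\fs(\fu(m,k)\oplus\fu(n-k))$&no $a_i$ satisfies $b_n<a_i<b_1$\\
2&$\su(2,2n)$&$\syp(1,n)$&$a_1\ge b_1$ and $b_{2n}\ge a_2$\\
3&$\so(2m,q)$&$\so(2m,k)\oplus\so(q-k)$&$|a_m|\ge|b_1|$\\
4&$\so(4,2n)$&$\fu(2,n)$&$\eta a_2\ge|b_1|$, where $\sigma e_1=\eta e_2$\\
5&$\syp(m,n)$&$\syp(m,k)\oplus\syp(n-k)$&$a_m\ge b_1$\\ \hline
6&$\ff_{4(4)}$&$\syp(2,1)\oplus\su(2)$, $\so(5,4)$&$a_1+a_2+a_3\le a_4$\\
&$\fe_{6(2)}$&$\so(6,4)\oplus\so(2)$, $\su(4,2)\oplus\su(2)$,&$a_1+a_2+a_3-a_4-a_5-a_6\le2a_7$\\
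&&$\syp(3,1)$, $\ff_{4(4)}$&\\
&$\fe_{7(-5)}$&$\so(8,4)\oplus\su(2)$, $\su(6,2)$,&$a_1+\dots+a_5-a_6\le2a_7$\\
&&$\fe_{6(2)}\oplus\so(2)$&\\
&$\fe_{8(-24)}$&$\so(12,4)$, $\fe_{7(-5)}\oplus\su(2)$&$a_6\le a_7$\\ \hline
\end{tabular}
\medskip
\caption{Triples of discrete series type.}\label{t1}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{rlll}
\hline
&$\fg$&$\fg^\sigma$&$a$\\ \hline
7&$\su(2m,2n)$&$\syp(m,n)$&$(s,0,\dots,0;\,t,0,\dots,0)$,\\
&&&$(0,\dots,0,-s;\,0,\dots,0,-t)$,\\
&&&$(s,0,\dots,0,-t;\,0,\dots,0)$, with $s,t\ge0$\\
8&$\so(2m+1,q)$&$\so(2m+1,k)\oplus\so(q-k)$&$(a_1,\dots,a_m;\,0,\dots,0)$\\
9&$\so(2m,2n)$&$\fu(m,n)$&$(0,\dots,0;\,s,0,\dots,0)$\\
10&$\so^*(2n)$&$\so^*(2n-2)\oplus\so(2)$, $\fu(n-1,1)$&$(s^{[k]},(-s)^{[n-k]})$, $0<k<n$\\
11&$\syp(m,n)$&$\syp(k,l)\oplus\syp(m-k,n-l)$,&$(0,\dots,0;\,s,0,\dots,0)$\\
&&\quad$0<k<m$, $0<l<n$&\\
12&$\syp(m,n)$&$\syp(m,k)\oplus\syp(n-k)$&$(a_1,\dots,a_{m-1},0;\,s,0,\dots,0)$,\\
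&&&\quad each $a_i$ being $0$ or $\ge s$\\
13&$\fsl(2n,\C)$&$\syp(n,\C)$, $\su^*(2n)$&$(s,0,\dots,0)$, $(0,\dots,0,-s)$\\
14&$\so(2n,\C)$&$\so(2n-1,\C)$, $\so(2n-1,1)$&$(s,\dots,s,\pm s)$\\
15&$\ff_{4(-20)}$&$\so(8,1)$&$(s,s,0,0)$, $(s,s,s,s)$\\
16&$\fe_{6(2)}$&$\so^*(10)\oplus\so(2)$&$(s,s,t,t,t,t,0)$, $(s,s,s,s,t,t,0)$\\
17&$\fe_{6(-14)}$&$\so(2,8)\oplus\so(2)$&$(s,s,s,s,s,s)$, $(s,s,s,s,-s,-s)$\\
18&$\fe_{6(-14)}$&$\ff_{4(-20)}$&$(s,s,0,0,0,0)$, $(s,s,s,s,t,t)$\\
19&$\fe_{7(-5)}$&$\fe_{6(-14)}\oplus\so(2)$&$(s,s,s,s,s,s,0)$\\ \hline
\end{tabular}
\medskip
\caption{Triples of isolated type.}\label{t2}
\end{table}

\end{document}
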